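\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vg}{{\mathbf g}}
\newcommand{\vh}{{\mathbf h}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vz}{{\mathbf z}}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}


\begin{document}
\title[Complex sparse phase retrieval from linear estimates]{The phaseless recovery of complex sparse signals: a short proof from linear estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

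\begin{abstract}
We give a short proof of the theorem of Xia and Xu that $\ell_1$ minimization
stably recovers all complex $k$-sparse signals from $O(k\log(en/k))$ Gaussian
quadratic measurements. The main observation is that their restricted isometry
property for sparse rank-$2$ matrices is a deterministic consequence of the
usual restricted isometry estimates for \emph{linear} measurements. It follows
by averaging over a relative phase, because $4/\pi<\sqrt2$. The recovery bound
is then obtained by factoring a difference of squares. Both steps yield
slightly stronger statements than the original ones.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Compressive phase retrieval}
Let $A\in\C^{m\times n}$ have rows $\va_1^*,\ldots,\va_m^*$. For a Hermitian
matrix $X\in\C^{n\times n}$ and a vector $\vx\in\C^n$, write
\[
\A(X):=(\va_j^*X\va_j)_{j=1}^m,\qquad
\A(\vx):=\A(\vx\vx^*)=(\abs{\va_j^*\vx}^2)_{j=1}^m .
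\]
In compressive phase retrieval one observes
\[
\vy=\A(\vx_0)+\vw,\qquad \|\vw\|_2\le\epsilon,
\]
where $\vx_0$ is $k$-sparse, that is, has at most $k$ non-zero entries, and
$1\le k\le n$. The task is to estimate $\vx_0$ up to a unimodular factor, with
$m$ as small as possible. We call $A$ \emph{complex Gaussian} if the real and
imaginary parts of its entries are independent $\mathcal N(0,\frac12)$
variables. The notation $m\gtrsim t$ means that $m\ge Kt$ for a sufficiently
large absolute constant $K$.

\subsection{$\ell_1$ minimization}
By analogy with compressed sensing \cite{CRT}, one estimates $\vx_0$ by solving
\begin{equation}\label{eq:model}
\min_{\vx\in\C^n}\|\vx\|_1\quad{\rm s.t.}\quad\|\A(\vx)-\vy\|_2\le\epsilon .
\end{equation}
Over $\R$, Eldar and Mendelson \cite{EM} proved that $m\gtrsim k\log(en/k)$
Gaussian quadratic measurements determine sparse signals stably, and Voroninski
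and Xu \cite{VX} proved that $\ell_1$ minimization recovers them from noiseless
data. The complex case was settled by Xia and Xu \cite{XX} through the
following property. Earlier forms of it appear in \cite{CSV,CCG}.

\begin{definition}\cite{XX}
The map $\A$ has the restricted isometry property (RIP) of order $(2,k)$ with
constants $0<c\le C$ if
\[
c\|X\|_F\le\frac1m\|\A(X)\|_1\le C\|X\|_F
\]
for every Hermitian $X$ of rank at most $2$ with at most $k$ non-zero rows.
\end{definition}

The proof in \cite{XX} has two parts. The first establishes the RIP by
evaluating a Gaussian integral for $\E\abs{\va_j^*X\va_j}$ and applying
concentration on a net of sparse rank-$2$ matrices. The second lifts
\eqref{eq:model} to a matrix program and bounds the error matrix block by
block, with the help of the sparse representation of a polytope \cite{CZ}.
A lifted RIP was later used for affine measurements in \cite{HSX}. For the
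amplitude data $\abs{A\vx_0}$, recovery bounds are derived in \cite{XX25} from
a bi-Lipschitz condition on the nonlinear map $\vx\mapsto\abs{A\vx}$.

\subsection{Our contribution}
We prove both theorems of \cite{XX}, using probability only for the linear map
$\vx\mapsto A\vx$.

\begin{theorem}\label{thm:RIP}
Let $A$ be complex Gaussian and $m\gtrsim k\log(en/k)$. With probability at
least $1-2\exp(-c_0m)$, where $c_0>0$ is an absolute constant, $\A$ has the RIP
of order $(2,k)$ with $c=0.12$ and $C=1.43$.
\end{theorem}

This is \cite[Theorem 1.2]{XX}, with $1.43$ in place of $2.45$. (The logarithm
is written $\log(n/k)$ in that statement and $\log(en/k)$ in its proof.)

The idea is the following. If $\vu,\vv$ are orthonormal and
$\abs{A\vu}=\abs{A\vv}$, then integrating coordinate by coordinate gives
\[
\frac1{2\pi}\int_0^{2\pi}\|A(\vu+e^{i\theta}\vv)\|_1\,d\theta=\frac4\pi\|A\vu\|_1,
\qquad\text{while}\qquad
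\|\vu+e^{i\theta}\vv\|_2=\sqrt2\,\|\vu\|_2 .
\]
Since $4/\pi<\sqrt2$, this cannot happen when $\|A\vx\|_1$ is nearly
proportional to $\|\vx\|_2$ on the span of $\vu$ and $\vv$.
Section~\ref{sec:RIP} is a quantitative form of this remark. It requires
neither the distribution of $\va_j^*X\va_j$ for rank-$2$ matrices nor a net of
matrices. The closest earlier idea we know is due to Freeman, Oikhberg, Pineau
and Taylor \cite{FOPT}. They reduce stable phase retrieval to orthogonal pairs,
and they show that subspaces of real $L_p$ isometric to $L_q$, $1\le p<q\le2$,
do stable phase retrieval.

The second theorem is deterministic.

\begin{theorem}\label{thm:recovery}
Let $a>0$, and let $\A$ have the RIP of order $(2,2ak)$ with constants such that
\begin{equation}\label{eq:condition}
c-\frac{4C}{\sqrt a}>0 .
\end{equation}
Put $C_0:=(1+4/\sqrt a)/(c-4C/\sqrt a)$. For every $k$-sparse $\vx_0\in\C^n$
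and every $\vw$ with $\|\vw\|_2\le\epsilon$, each solution $\vx^\#$ of
\eqref{eq:model} obeys
\begin{equation}\label{eq:matrixerror}
\|\vx^\#(\vx^\#)^*-\vx_0\vx_0^*\|_F\le C_0\frac{2\epsilon}{\sqrt m}
\end{equation}
and
\begin{equation}\label{eq:vectorerror}
\min_{\theta\in\R}\|e^{i\theta}\vx^\#-\vx_0\|_2\le
\min\left\{\frac{2\sqrt2\,C_0\epsilon}{\sqrt m\,\|\vx_0\|_2},\
\frac{(2\sqrt2\,C_0\epsilon)^{1/2}}{m^{1/4}}\right\},
\end{equation}
where the first entry of the minimum is omitted if $\vx_0=0$.
\end{theorem}

This contains \cite[Theorem 1.3]{XX}. That theorem assumes
$c-4C/\sqrt a-C/a>0$, has the larger constant
$C_1=(1+4/\sqrt a+1/a)/(c-4C/\sqrt a-C/a)$ in place of $C_0$, and has an
additional factor $2n^{1/4}$ in the second entry of \eqref{eq:vectorerror}. The
constraint $\|\A(\vx)-\A(\vx_0)\|_2\le\epsilon$ displayed there is the case
$\vw=0$.

As in \cite{XX}, we truncate $\vx^\#$ by the sorting argument of Cand\`es,
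Romberg and Tao \cite{CRT}. We then bound the whole effect of the truncation
at once by factoring a difference of squares. This removes the lifted program,
the block estimates and the polytope lemma. The factorization is standard and
underlies \cite{EM} in the real case. For amplitude data, the tail is likewise
removed in one step in \cite{XX25}, by the triangle inequality.

To combine the two theorems, take $a=10^4$ and apply Theorem~\ref{thm:RIP} with
$k':=\min\{n,2ak\}$ in place of $k$, noting that
$k'\log(en/k')\le2ak\log(en/k)$. Then $c-4C/\sqrt a=0.0628$ and $C_0<17$. The
solution set of \eqref{eq:model} is non-empty by compactness and is invariant
under unimodular factors. We therefore obtain the main result of \cite{XX}.

\begin{corollary}
Let $A$ be complex Gaussian and $m\gtrsim k\log(en/k)$. With probability at
least $1-2\exp(-c_0m)$, the bounds \eqref{eq:matrixerror} and
\eqref{eq:vectorerror} hold with $C_0=17$ simultaneously for all $k$-sparse
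$\vx_0\in\C^n$, all $\epsilon\ge0$ and all $\|\vw\|_2\le\epsilon$. In
particular, for all such $\vx_0$,
\[
\mathop{\rm argmin}_{\vx\in\C^n}\{\|\vx\|_1:\abs{A\vx}=\abs{A\vx_0}\}
=\{e^{i\theta}\vx_0:\theta\in\R\}.
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:RIP}}\label{sec:RIP}

We begin with the two linear estimates. The first is the $(\ell_1,\ell_2)$-RIP
\cite[Theorem 6]{FDVJ}, and the second is the classical RIP \cite{BDDW}. For
completeness we include their common proof, which is the standard argument of
\cite{BDDW}. We do not try to optimize the constant in $\gtrsim$.

\begin{lemma}\cite{BDDW,FDVJ}\label{lem:linear}
Let $A$ be complex Gaussian and $m\gtrsim k\log(en/k)$. With probability at
least $1-2\exp(-c_0m)$, every $k$-sparse $\vx\in\C^n$ satisfies
\begin{align}
0.885\|\vx\|_2&\le\tfrac1m\|A\vx\|_1\le0.888\|\vx\|_2,\label{eq:L1}\\
0.995\|\vx\|_2^2&\le\tfrac1m\|A\vx\|_2^2\le1.005\|\vx\|_2^2.\label{eq:L2}
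\end{align}
\end{lemma}

\begin{proof}
For $p=1,2$ let $q_p(\vx):=m^{-1/p}\|A\vx\|_p$. Put
$\mu_1:=\sqrt\pi/2=0.8862\ldots$, $\mu_2:=1$ and $\eta:=10^{-4}$. For a fixed
unit vector $\vx$, the $\abs{\va_j^*\vx}^2$ are independent exponential
variables of mean $1$, so $\E\abs{\va_j^*\vx}^p=\Gamma(1+p/2)=\mu_p^p$. By
Chernoff's bound, $\mathbb P(\abs{q_p(\vx)-\mu_p}>\eta)\le2e^{-bm}$ with an
absolute constant $b>0$.

The unit sphere of each $k$-dimensional coordinate subspace has an $\eta$-net
of at most $(1+2/\eta)^{2k}$ points \cite[Lemma 5.2]{V}. Thus
$\abs{q_p-\mu_p}\le\eta$ on all these nets and for both $p$, except with
probability at most $4(en/k)^k(1+2/\eta)^{2k}e^{-bm}\le2e^{-bm/2}$. On this
event, the maximum $L$ of the seminorm $q_p$ on any of the spheres satisfies
$L\le1+\eta+\eta L$. Hence $L\le2$, and $\abs{q_p-\mu_p}\le3\eta$ on the whole
sphere.
\end{proof}

The passage from linear to quadratic measurements rests on one scalar
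inequality.

\begin{lemma}\label{lem:phase}
For all $\xi,\zeta\in\C$,
\[
\frac1{2\pi}\int_0^{2\pi}\abs{\xi+e^{i\theta}\zeta}\,d\theta
\le0.72\max\{\abs\xi,\abs\zeta\}+0.28(\abs\xi+\abs\zeta).
\]
\end{lemma}

\begin{proof}
Both sides are symmetric in $\xi,\zeta$ and depend only on their moduli, so let
$\xi\ge\zeta\ge0$. Then
$\abs{\xi+e^{i\theta}\zeta}\le(\xi-\zeta)+\zeta\abs{1+e^{i\theta}}$. The mean of
$\abs{1+e^{i\theta}}=2\abs{\cos(\theta/2)}$ is $4/\pi<1.28$. So the left side
is at most $\xi+0.28\zeta$, which equals the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RIP}]
We show that the RIP holds for every matrix $A$ satisfying \eqref{eq:L1} and
\eqref{eq:L2}. Let $X\ne0$ be Hermitian, of rank at most $2$, with at most $k$
non-zero rows. By the spectral theorem and scaling, we may write
\[
X=\sigma_1\vu\vu^*+\sigma_2\vv\vv^*,\qquad \sigma_1,\sigma_2\in\{\pm1\},\qquad
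\vu\perp\vv,\qquad\|\vu\|_2^2+\|\vv\|_2^2=1 .
\]
Here $\vu,\vv$ lie in the range of $X$, so all their linear combinations are
$k$-sparse. Also $\|X\|_F^2=\|\vu\|_2^4+\|\vv\|_2^4\in[\frac12,1]$.

Put $\tau:=\abs{\operatorname{tr}X}$. The triangle inequality gives
\[
\bigl|\sigma_1\|A\vu\|_2^2+\sigma_2\|A\vv\|_2^2\bigr|\le\|\A(X)\|_1
\le\|A\vu\|_2^2+\|A\vv\|_2^2,
\]
so $\tau-0.005\le\frac1m\|\A(X)\|_1\le1.005$ by \eqref{eq:L2}. As
$1.005\sqrt2<1.43$, this proves the upper bound. It also proves the lower bound
when $\tau\ge\frac13$.

Now let $\tau<\frac13$. Then $\sigma_1=-\sigma_2$, and
$\|X\|_F=\sqrt{(1+\tau^2)/2}<\frac34$. Set
\[
M_j:=\max\{\abs{\va_j^*\vu},\abs{\va_j^*\vv}\},\qquad M:=\frac1m\sum_{j=1}^mM_j .
\]
Each $\vu+e^{i\theta}\vv$ is a unit vector, and
$\|\vu\|_2+\|\vv\|_2\le\sqrt2$. Hence \eqref{eq:L1} and Lemma~\ref{lem:phase}
give
\[
0.885\le\frac1{2\pi}\int_0^{2\pi}\frac1m\|A(\vu+e^{i\theta}\vv)\|_1\,d\theta
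\le0.72M+0.28\cdot0.888\sqrt2\le0.72M+0.352,
\]
so $M\ge0.74$. Since the signs are opposite,
$\abs{\va_j^*X\va_j}=2M_j^2-\abs{\va_j^*\vu}^2-\abs{\va_j^*\vv}^2$. Averaging
over $j$ and using $\frac1m\sum_jM_j^2\ge M^2$ and \eqref{eq:L2}, we get
\[
\frac1m\|\A(X)\|_1\ge2\cdot0.74^2-1.005>0.09>0.12\|X\|_F .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:recovery}}

We first record the factorization of a difference of squares, for measurements
and for matrices.

\begin{lemma}\label{lem:squares}
For all $\vu,\vv\in\C^n$,
\begin{align}
\|\A(\vu)-\A(\vv)\|_1&\le\|A(\vu-\vv)\|_2\,\|A(\vu+\vv)\|_2,\label{eq:sq1}\\
\|\vu\vu^*-\vv\vv^*\|_F&\le\|\vu-\vv\|_2\,\|\vu+\vv\|_2.\label{eq:sq2}
\end{align}
If $\vv^*\vu\ge0$, then also
\begin{equation}\label{eq:sq3}
\|\vu-\vv\|_2\cdot\max\{\|\vu\|_2,\|\vv\|_2,\|\vu-\vv\|_2\}
\le\sqrt2\,\|\vu\vu^*-\vv\vv^*\|_F .
\end{equation}
\end{lemma}

\begin{proof}
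Inequality \eqref{eq:sq1} follows from
$\bigl|\abs\xi^2-\abs\zeta^2\bigr|\le\abs{\xi^2-\zeta^2}
=\abs{\xi-\zeta}\abs{\xi+\zeta}$ and the Cauchy--Schwarz inequality. With
$\vh:=\vu-\vv$ and $\vg:=\vu+\vv$, we have
$\vu\vu^*-\vv\vv^*=\frac12(\vh\vg^*+\vg\vh^*)$, which gives \eqref{eq:sq2}.
Taking the trace of the square of this matrix, we find
\[
2\|\vu\vu^*-\vv\vv^*\|_F^2=\|\vh\|_2^2\|\vg\|_2^2
+\operatorname{Re}\bigl((\vg^*\vh)^2\bigr).
\]
If $\vv^*\vu\ge0$, then $\vg^*\vh=\|\vu\|_2^2-\|\vv\|_2^2$ is real, and
$\|\vg\|_2^2\ge\|\vu\|_2^2+\|\vv\|_2^2\ge\|\vh\|_2^2$. This proves
\eqref{eq:sq3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recovery}]
Let $\vx:=e^{i\theta}\vx^\#$, with $\theta$ chosen so that $\vx_0^*\vx\ge0$.
Since $\vx$ solves \eqref{eq:model} and $\vx_0$ is feasible,
\begin{equation}\label{eq:feasible}
\|\vx\|_1\le\|\vx_0\|_1,\qquad
\frac1m\|\A(\vx)-\A(\vx_0)\|_1\le\frac1{\sqrt m}\|\A(\vx)-\A(\vx_0)\|_2
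\le\frac{2\epsilon}{\sqrt m}.
\end{equation}
Condition \eqref{eq:condition} and $c\le C$ force $a>16$, so
$s:=\lceil ak\rceil$ satisfies $k+s\le2ak$. Let $T_0$ be the support of
$\vx_0$. List the other indices in decreasing order of $\abs{x_i}$, and cut the
list into consecutive blocks $T_1,T_2,\ldots$ of size $s$, the last possibly
shorter. Write $\vx_T$ for the vector equal to $\vx$ on $T$ and to $0$
elsewhere, and set
\[
\vz:=\vx_{T_0\cup T_1},\qquad\rho:=\sum_{j\ge2}\|\vx_{T_j}\|_2,\qquad
D:=\|\vz\vz^*-\vx_0\vx_0^*\|_F .
\]

\textbf{Step 1}: We bound the tail $\rho$ in terms of $D$. The ordering gives
$\|\vx_{T_j}\|_2\le\|\vx_{T_{j-1}}\|_1/\sqrt s$ for $j\ge2$. By
\eqref{eq:feasible} and $\#T_0\le k$,
\[
\sqrt s\,\rho\le\|\vx\|_1-\|\vx_{T_0}\|_1\le\|\vx_0\|_1-\|\vx_{T_0}\|_1
\le\|\vx_0-\vx_{T_0}\|_1\le\sqrt k\,\|\vz-\vx_0\|_2 .
\]
Thus $\rho\le\|\vz-\vx_0\|_2/\sqrt a$. As $\vx_0^*\vz=\vx_0^*\vx\ge0$, we may
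apply \eqref{eq:sq3} to $\vz$ and $\vx_0$. Together with $a>16$, it yields
\begin{equation}\label{eq:tail}
\rho\,(2\|\vz\|_2+\rho)\le\Bigl(\frac2{\sqrt a}+\frac1a\Bigr)\sqrt2\,D
\le\frac{4D}{\sqrt a}.
\end{equation}

\textbf{Step 2}: We replace $\vx$ by $\vz$. If $\vu$ has at most $2ak$ non-zero
entries, the upper RIP bound for $\vu\vu^*$ reads
$\|A\vu\|_2\le\sqrt{Cm}\,\|\vu\|_2$. Applying it to $\vz$ and to each term of
$\vx-\vz=\sum_{j\ge2}\vx_{T_j}$, we obtain
\[
\|A(\vx-\vz)\|_2\le\sqrt{Cm}\,\rho,\qquad
\|A(\vx+\vz)\|_2\le\sqrt{Cm}\,(2\|\vz\|_2+\rho).
\]
Likewise $\|\vx-\vz\|_2\le\rho$ and $\|\vx+\vz\|_2\le2\|\vz\|_2+\rho$. So
\eqref{eq:sq1}, \eqref{eq:sq2} and \eqref{eq:tail} give
\begin{equation}\label{eq:truncation}
\frac1m\|\A(\vx)-\A(\vz)\|_1\le\frac{4CD}{\sqrt a},\qquad
\|\vx\vx^*-\vz\vz^*\|_F\le\frac{4D}{\sqrt a}.
\end{equation}
The matrix $\vz\vz^*-\vx_0\vx_0^*$ has rank at most $2$ and at most $k+s$
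non-zero rows. By the lower RIP bound, \eqref{eq:truncation} and
\eqref{eq:feasible},
\[
cD\le\frac1m\|\A(\vz)-\A(\vx_0)\|_1\le\frac{4CD}{\sqrt a}+\frac{2\epsilon}{\sqrt m}.
\]
Solving for $D$ and using the second bound in \eqref{eq:truncation}, we get
\[
\|\vx\vx^*-\vx_0\vx_0^*\|_F\le\Bigl(1+\frac4{\sqrt a}\Bigr)D
\le C_0\frac{2\epsilon}{\sqrt m},
\]
which is \eqref{eq:matrixerror}. Finally, \eqref{eq:sq3} for $\vx$ and $\vx_0$
shows that both $\|\vx-\vx_0\|_2\|\vx_0\|_2$ and $\|\vx-\vx_0\|_2^2$ are at
most $2\sqrt2\,C_0\epsilon/\sqrt m$. This is \eqref{eq:vectorerror}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore and M. Wakin,
A simple proof of the restricted isometry property for random matrices,
\emph{Constr. Approx.} 28 (2008), 253--263.

\bibitem{CZ} T. T. Cai and A. Zhang,
Sparse representation of a polytope and recovery of sparse signals and low-rank
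matrices, \emph{IEEE Trans. Inform. Theory} 60 (2014), 122--132.

\bibitem{CRT} E. J. Cand\`es, J. Romberg and T. Tao,
Stable signal recovery from incomplete and inaccurate measurements,
\emph{Comm. Pure Appl. Math.} 59 (2006), 1207--1223.

\bibitem{CSV} E. J. Cand\`es, T. Strohmer and V. Voroninski,
PhaseLift: exact and stable signal recovery from magnitude measurements via
convex programming, \emph{Comm. Pure Appl. Math.} 66 (2013), 1241--1274.

\bibitem{CCG} Y. Chen, Y. Chi and A. J. Goldsmith,
Exact and stable covariance estimation from quadratic sampling via convex
programming, \emph{IEEE Trans. Inform. Theory} 61 (2015), 4034--4059.

\bibitem{EM} Y. C. Eldar and S. Mendelson,
Phase retrieval: stability and recovery guarantees,
\emph{Appl. Comput. Harmon. Anal.} 36 (2014), 473--494.

\bibitem{FDVJ} T. Feuillen, M. E. Davies, L. Vandendorpe and L. Jacques,
$(\ell_1,\ell_2)$-RIP and projected back-projection reconstruction for
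phase-only measurements, \emph{IEEE Signal Process. Lett.} 27 (2020), 396--400;
arXiv:1912.02880.

\bibitem{FOPT} D. Freeman, T. Oikhberg, B. Pineau and M. A. Taylor,
Stable phase retrieval in function spaces, arXiv:2210.05114.

\bibitem{HSX} M. Huang, S. Sun and Z. Xu,
Affine phase retrieval for sparse signals via $\ell_1$ minimization,
arXiv:2209.08935.

\bibitem{V} R. Vershynin,
Introduction to the non-asymptotic analysis of random matrices,
arXiv:1011.3027.

\bibitem{VX} V. Voroninski and Z. Xu,
A strong restricted isometry property, with an application to phaseless
compressed sensing, \emph{Appl. Comput. Harmon. Anal.} 40 (2016), 386--395.

\bibitem{XX} Y. Xia and Z. Xu,
The recovery of complex sparse signals from few phaseless measurements,
\emph{Appl. Comput. Harmon. Anal.} 50 (2021), 1--15. Statements are quoted from
arXiv:1911.11301.

\bibitem{XX25} Y. Xia and Z. Xu,
Instance optimality in phase retrieval, arXiv:2510.22578.

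\end{thebibliography}

\end{document}
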